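\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\osc}{osc}

\title{The Sharp Sobolev Exponent in the Dolbeault Lemma\\ for Temperate Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega$ be an arbitrary relatively compact Stein open subset of a Stein manifold, and let $f$ be a current of class $H^{-s}$ which is $\db$-closed on $\Omega$. For $s>1$ we solve $\db u=f$ in $\Omega$ with $u$ of the same class $H^{-s}$. H.~Skoda's theorem loses more than $2n$ derivatives in $\C^n$. The threshold $1$ is sharp: on the complement of a smooth curve in the bidisc, we construct a closed current which lies in $H^{-s}$ for every $s>0$ and has no primitive in $H^{-1}$. For currents of order $k$ on $\C^n$, we also lower the order of the solution from $k+2n+1$ to $k+n$.
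\end{abstract}

\textbf{Keywords}: Stein open set, $\db$-operator, temperate currents, Sobolev spaces of negative index, $L^2$ estimates, Hardy inequality.

\section{Introduction}

Our main result is a Dolbeault lemma without loss of Sobolev regularity and without any hypothesis on the boundary. We write $\|\cdot\|_s$ for the norm of the Sobolev space $H^s(\C^n)$.

\begin{theorem}\label{main}
Let $\Omega\subset\C^n$ be bounded, open and Stein. Suppose that $f$ is a current of bidegree $(p,q+1)$ on $\C^n$ with $\db f=0$ in $\Omega$.

(a) If $f\in H^{-s}_{(p,q+1)}(\C^n)$ and $s>1$, the equation
\begin{equation}\label{eq}
\db u=f\quad\text{in }\Omega
\end{equation}
has a compactly supported solution $u\in H^{-s}_{(p,q)}(\C^n)$ with $\|u\|_{-s}\le C\|f\|_{-s}$. The constant depends only on $n$, $s$ and the diameter of $\Omega$.

(b) If $f$ has order $k$, then \eqref{eq} has a compactly supported solution on $\C^n$ of order at most $k+n$.
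\end{theorem}

Neither the exponent nor the restriction $s>1$ can be improved in (a).

\begin{theorem}\label{sharp}
Let $n\ge2$.

(a) Let $0\le q\le n-2$, $s>1$ and $t<s$. On the polydisc $\Omega$ there is an $f\in H^{-s}_{(p,q+1)}(\C^n)$, closed in $\Omega$, for which \eqref{eq} has no solution in $H^{-t}$.

(b) There are a bounded Stein domain $\Omega\subset\C^n$ and an $f\in\bigcap_{s>0}H^{-s}_{(p,1)}(\C^n)$, closed in $\Omega$, for which \eqref{eq} has no solution in $H^{-1}$.
\end{theorem}

Together, the two theorems determine all admissible pairs of exponents.

\begin{corollary}
Let $n\ge2$, $s>0$ and $t\in\R$. Equation \eqref{eq} is solvable in $H^{-t}$, for all bounded Stein open sets $\Omega\subset\C^n$, all bidegrees and all data in $H^{-s}$ closed in $\Omega$, if and only if $t\ge s$ and $t>1$.
\end{corollary}

A current on $\Omega$ is called temperate when it is the restriction of a current on the ambient space. H.~Skoda [Sk2021] proved that \eqref{eq} is solvable in this class. His solution has order $k+2n+1$ if $f$ has order $k$. If $f\in H^{-s}$, it lies in $H^{-r-2n}$ for any given $r>\lceil s\rceil$. On a Stein manifold he obtains a solution in $H^{-(4n+2)k+2n}$ for $f\in H^{-k}$, $k\ge1$; theorem \ref{stein} removes this loss too when $k>1$. For subanalytic $\Omega$, the qualitative statement was proved independently by P.~Schapira [Scha2020].

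Better estimates were known under assumptions on $\partial\Omega$. Z.~Shi and L.~Yao [SY2021] gain half a derivative for negative indices on smooth strictly pseudoconvex domains. The dual problem, with prescribed support, is studied in [CS2012] and [CH2020]. If $\partial\Omega$ is Lipschitz and $d$ is the distance to it, Hardy's inequality
\begin{equation}\label{hardy}
\|d^{-s}\phi\|_{L^2}\le C\|\phi\|_s,\qquad\phi\in\D(\Omega),
\end{equation}
and H\"ormander's estimates readily give solvability in $H^{-s}$ for every $s>0$. We claim nothing new in that case. But \eqref{hardy} already fails for the punctured disc when $s$ is a positive integer, and theorem \ref{sharp}(b) shows that general Stein open sets do behave differently.

The proof of theorem \ref{main}(a) has three steps. The first two follow Skoda, who follows Dolbeault: we reduce to a current with harmonic coefficients, and we solve the equation in $L^2$ with the weight $d^{2s}$. The third step is new. We show that, for $s>1$ and $\db$-closed $\phi$, inequality \eqref{hardy} holds on every bounded Stein open set, modulo test forms which are annihilated by the solution (proposition \ref{key}). For this we approximate $\phi$ by polynomials on Whitney balls. The Ohsawa--Takegoshi theorem puts constraints on these polynomials, and a nonlinear right inverse of the Laplacian preserves the constraints. The use of the maximal function is borrowed from the theory of pointwise Hardy inequalities [Ha1999].

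We do not know whether the order $k+n$ is optimal, nor whether theorem \ref{sharp}(b) has an analogue in each bidegree $(p,q+1)$ with $1\le q\le n-2$.

Section \ref{prel} contains the tools. Theorems \ref{main} and \ref{sharp} are proved in sections \ref{proof1} and \ref{proof2}, and section \ref{manifolds} deals with manifolds.

\section{Preliminary definitions and results}\label{prel}

In $\C^n$ the factors $dz_I$ play no role, so we take $p=0$. Throughout this section $\Omega$ is a bounded Stein open set and $d(z)=d(z,\partial\Omega)$. Unless otherwise indicated, integrals are taken for Lebesgue measure, coefficient by coefficient. We denote by $L^{2,s}(\Omega)$ the space of forms $u$ with $\|d^su\|_{L^2(\Omega)}<\infty$.

The formal adjoint of $\db$ is $\vartheta=-\sum_j\iota_j\,\partial/\partial z_j$, where $\iota_j$ is contraction with $\partial/\partial\bar z_j$. Thus
$$\square:=\db\vartheta+\vartheta\db=-\tfrac14\Delta .$$
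Let $\Gamma$ be the usual fundamental solution of $\square$.

We use two classical theorems, from [H\"or1965] and [OT1987] respectively.

\begin{theorem}\label{L2}
Let $D\subset\C^n$ be a bounded Stein open set and $\varphi$ a plurisubharmonic function on $D$. The following hold with a constant depending only on $n$ and the diameter of $D$.

(i) Every $\db$-closed $(0,q+1)$-form $g\in L^2(D,e^{-\varphi})$ can be written $g=\db u$ with $\int_D|u|^2e^{-\varphi}\le C\int_D|g|^2e^{-\varphi}$.

(ii) If $L$ is a complex line, every holomorphic $h_0\in L^2(D\cap L,e^{-\varphi})$ has a holomorphic extension $h$ to $D$ with $\int_D|h|^2e^{-\varphi}\le C\int_{D\cap L}|h_0|^2e^{-\varphi}$.
\end{theorem}

Since $-\log d$ is plurisubharmonic, (i) solves $\db$ in $L^{2,s}(\Omega)$ for all $s\ge0$. The next lemma is well known for smooth domains [Li1986].

\begin{lemma}\label{harm}
If $s>0$ and $w\in H^{-s}(\C^n)$ is harmonic in $\Omega$, then $\|d^sw\|_{L^2(\Omega)}\le C\|w\|_{-s}$, with $C=C(n,s,\operatorname{diam}\Omega)$.
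\end{lemma}

\begin{proof}
Let $\rho_t=t^{-2n}\rho(\cdot/t)$ be a radial mollifier supported in $B(0,t)$, and let $R=\operatorname{diam}\Omega$. We have $w=w*\rho_t$ on $\{d>t\}$, so
$$\int_\Omega|w|^2d^{2s}=2s\int_0^Rt^{2s-1}\Big(\int_{d>t}|w|^2\Big)dt\le2s\int_0^Rt^{2s-1}\|w*\rho_t\|_{L^2}^2\,dt .$$
Now use Plancherel's formula and $\int_0^Rt^{2s-1}|\hat\rho(t\xi)|^2dt\le C(1+|\xi|^2)^{-s}$.
\end{proof}

We fix a Whitney covering of $\Omega$ (cf.\ [St1970], chapter VI). It consists of balls $B_i=B(x_i,r_i/4)$, $r_i=d(x_i)$, such that the doubled balls $2B_i$ are locally finite in $\Omega$ and have overlap bounded in terms of $n$. It carries a partition of unity $\chi_i\in\D(B_i)$ with $|D^\alpha\chi_i|\le C_\alpha r_i^{-|\alpha|}$. Put $B_i^*=B(x_i,2r_i)$, and write $i\sim j$ if $B_i$ meets $B_j$. In that case $3/5\le r_i/r_j\le5/3$ and $B_j\subset B_i^*$. The number of $i$ with $i\sim j$ is bounded in terms of $n$.

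For the rest of this section $s>1$, and constants depend only on $n$ and $s$. Write
$$s=m+\sigma,\qquad m\ge1\text{ an integer},\quad0<\sigma\le1 .$$
Define conjugate exponents $1<a<2<b$ by $1/a-1/b=\sigma/(8n)$. If $w_B$ is the mean of $w$ on a ball $B$, set
$$\osc(w,B)=\Big(\frac1{|B|}\int_B|w-w_B|^b\Big)^{1/b}.$$

\begin{lemma}\label{osc}
For $w\in\D(\C^n)$ we have $\sum_ir_i^{2n-2\sigma}\osc(w,B_i^*)^2\le C\|w\|_\sigma^2$.
\end{lemma}

\begin{proof}
Put $G=|\nabla w|$ if $\sigma=1$, and
$$G(x)^2=\int\frac{|w(x)-w(y)|^2}{|x-y|^{2n+2\sigma}}\,dy$$
if $\sigma<1$. Then $\|G\|_{L^2}\le C\|w\|_\sigma$. On every ball $B$ of radius $r$,
\begin{equation}\label{SP}
\osc(w,B)^a\le Cr^{a\sigma}\frac1{|B|}\int_BG^a .
\end{equation}
For $\sigma=1$ this is the Sobolev--Poincar\'e inequality. For $\sigma<1$, the embedding $W^{\sigma/2,a}\subset L^b$ on the unit ball gives, after scaling,
$$\osc(w,B)^a\le C\frac{r^{a\sigma/2}}{|B|}\int_B\int_B\frac{|w(x)-w(y)|^a}{|x-y|^{2n+a\sigma/2}}\,dy\,dx .$$
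By H\"older's inequality for the measure $|x-y|^{-2n}dy$, the inner integral is at most $Cr^{a\sigma/2}G(x)^a$. This proves \eqref{SP}.

Let $M$ be the uncentered maximal operator. By \eqref{SP}, the $i$-th term of the sum is at most $C\int_{B_i}(M(G^a))^{2/a}$. The $B_i$ have bounded overlap and $M$ is bounded on $L^{2/a}$, which gives the lemma.
\end{proof}

The next lemma produces a holomorphic function with a residue of definite size. The first half of its proof is the argument of Berndtsson and P\u aun [BP2010] for $L^a$ extension.

\begin{lemma}\label{res}
Let $D$ be a Stein open set with $B(0,1)\subset D\subset B(0,2)$ which omits a point of the unit sphere. There are $h\in\mathcal O(D)$ and $\chi\in\D(B(0,2))$, with $\|h\|_{L^a(D)}\le C$ and $\|\chi\|_{C^1}\le C$, such that the constant $(0,1)$-form
$$\theta=\int_Dh\,\db\chi=\sum_j\Big(\int_Dh\,\frac{\partial\chi}{\partial\bar z_j}\Big)d\bar z_j$$
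has length $1$. The constant does not depend on $D$.
\end{lemma}

\begin{proof}
We may assume that $(1,0,\dots,0)\notin D$. We may also assume that $D$ is connected, by taking $h=0$ on the components not containing $0$. On the $z_1$-axis $L$ put $h_0=(1-z_1)^{-1}$. Since $a<2$, we have $\int_{D\cap L}|h_0|^a\le C$.

Let $D'\Subset D$ be a Stein domain containing $0$. Among the holomorphic extensions of $h_0|_{D'\cap L}$ to $D'$, choose $h$ minimizing $I=\int_{D'}|h|^a$. The minimum is finite by Cartan's theorem B on $D$, and it is attained by Montel's theorem. Theorem \ref{L2}(ii), with $\varphi=(2-a)\log|h|$, gives an extension $h'$ with $\int_{D'}|h'|^2|h|^{a-2}\le C$. By H\"older's inequality,
$$I\le\int_{D'}|h'|^a\le C^{a/2}I^{1-a/2},$$
so $I\le C$. Letting $D'$ exhaust $D$, we obtain an extension $h\in\mathcal O(D)$ of $h_0$ with $\|h\|_{L^a}\le C$. Extend it by zero to $B(0,2)$.

It remains to bound $\sup\{|\int h\,\db\chi|:\|\chi\|_{C^1}\le1\}$ from below, independently of $D$. If this were impossible, a sequence of such functions $h$ would converge weakly in $L^a(B(0,2))$ to a function $h_\infty$ with $\db h_\infty=0$ in $B(0,2)$. On $B(0,1)$ all these functions are holomorphic, so the convergence is pointwise there. Hence $h_\infty(z_1,0)=(1-z_1)^{-1}$ for $|z_1|<1$. This contradicts the continuity of $h_\infty$ at $(1,0,\dots,0)$.
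\end{proof}

Let $\mathcal P_j$ be the space of forms in the $d\bar z_k$ whose coefficients are homogeneous polynomials of degree $j$ on $\R^{2n}=\C^n$. For any polynomial form $P$, let $|P|$ be its $L^2$ norm on the unit ball. We write $\partial_v$ for the derivative along $v\in\R^{2n}$.

We need a right inverse of $\Delta$ which creates no dependence on variables that are almost absent from $P$. The injectivity argument below is the classical one of Brelot and Choquet [BC1955].

\begin{lemma}\label{T}
There is a map $T:\mathcal P_m\to\mathcal P_{m+2}$, preserving the bidegree and positively homogeneous of degree one, such that:

(i) $\Delta T(P)=P$ and $|T(P)-T(P')|\le C|P-P'|$;

(ii) $|\partial_vT(P)|\le C|\partial_vP|$ for every $v\in\R^{2n}$;

(iii) $|\theta\wedge T(P)|\le C|\theta\wedge P|$ for every constant $(0,1)$-form $\theta$;

(iv) $|T(P)(\cdot-v)-T(P')|\le C_K|P(\cdot-v)-P'|$ whenever $|v|\le K$.
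\end{lemma}

\begin{proof}
Let $\mathcal A$ be the compact set of nonnegative real quadratic forms of trace one on $\R^{2n}$. For $A\in\mathcal A$, define the endomorphism $L_AR=\Delta(AR)$ of $\mathcal P_j$. If $L_AR=0$, then $AR$ is a homogeneous harmonic polynomial of degree $j+2$. It is therefore orthogonal to $R$ on the unit sphere, so $A|R(\cdot)|^2$ vanishes there, and $R=0$. Thus $L_A$ is invertible. By compactness, $L_A^{-1}$ is bounded and Lipschitz as a function of $A\in\mathcal A$.

Put $T(0)=0$. If $P\ne0$, then $N=\sum_{k=1}^{2n}|\partial P/\partial x_k|^2$ is comparable to $|P|^2$, \emph{because $m\ge1$}. Put
$$A(v)=|\partial_vP|^2/N,\qquad R=L_A^{-1}P,\qquad T(P)=AR .$$
Then $A\in\mathcal A$ and $\Delta T(P)=P$. The map $T$ is positively homogeneous and Lipschitz on $\{|P|=1\}$, which gives (i). Since $L_A$ acts coefficient by coefficient, $\theta\wedge T(P)=A\,L_A^{-1}(\theta\wedge P)$, which gives (iii).

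We have $(\partial_vA)(x)=2\operatorname{Re}\langle\partial_xP,\partial_vP\rangle/N$. Hence $|\partial_vA|\le C|\partial_vP|/|P|$, and so $|R\,\partial_vA|\le C|\partial_vP|$. Differentiating $\Delta(AR)=P$ gives
$$L_A(\partial_vR)=\partial_vP-\Delta(R\,\partial_vA).$$
Therefore $|\partial_vR|\le C|\partial_vP|$, and (ii) follows.

Finally, the homogeneous parts of degrees $m$ and $m-1$ of $P(\cdot-v)-P'$ are $P-P'$ and $-\partial_vP$. So (iv) follows from (i), (ii) and the identity
$$T(P)(\cdot-v)-T(P')=T(P)-T(P')-\int_0^1(\partial_vT(P))(\cdot-tv)\,dt .\qedhere$$
\end{proof}

We can now describe a closed test form near the boundary.

\begin{lemma}\label{local}
Let $\phi\in\D_{(0,l)}(\Omega)$ be $\db$-closed. For $x\in\Omega$ put $r=d(x)$, $B^*=B(x,2r)$ and $e=r^m\osc(\nabla^m\phi,B^*)$. There are a point $c$ with $|c-x|\le Cr$ and a $(0,l)$-form $P\in\mathcal P_m$ such that
$$\|\phi-P(\cdot-c)\|_{L^2(B^*)}\le Cr^ne,\qquad r^m|\db T(P)|\le Ce .$$
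If $\phi=0$ on $B^*$, then $P=0$.
\end{lemma}

\begin{proof}
By translation and dilation we assume $x=0$ and $r=1$. Take $h,\chi,\theta$ from lemma \ref{res} for $D=\Omega\cap B^*$, and then choose unitary coordinates in which $\theta=d\bar z_1$. Let $Q$ be the polynomial form of degree at most $m$ whose derivatives of order at most $m$ have the same means on $B^*$ as those of $\phi$. Poincar\'e's inequality gives
\begin{equation}\label{poinc}
\|\phi-Q\|_{W^{m,b}(B^*)}\le Ce .
\end{equation}
Let $P$ be the homogeneous part of degree $m$ of $Q$. It vanishes if $\phi=0$ on $B^*$.

\emph{First estimate.} Consider the linear forms
$$\mu_0(w)=\int_Dh\,\frac{\partial(\chi w)}{\partial\bar z_1},\qquad\mu(w)=\tfrac12\big(\mu_0(w)+\overline{\mu_0(\bar w)}\big).$$
The form $\mu$ is real on real functions and vanishes on $\D(\Omega)$. It satisfies $\mu(1)=1$ and $|\mu(w)|\le C\|w\|_{W^{1,b}(B^*)}$. Let $y_1,\dots,y_{2n}$ be the real coordinates and put $c=(\mu(y_1),\dots,\mu(y_{2n}))$, so that $|c|\le C$. By \eqref{poinc},
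\begin{equation}\label{mom}
|\mu(D^\alpha Q)|+|\mu(y_kD^\alpha Q)|\le Ce\qquad(|\alpha|\le m-1,\ 1\le k\le2n).
\end{equation}
We claim that $|D^\alpha Q(c)|\le Ce$ for $|\alpha|\le m-1$, and argue by descending induction on $|\alpha|$. If $|\alpha|=m-1$, then $D^\alpha Q$ is affine, so $D^\alpha Q(c)=\mu(D^\alpha Q)$. If $j=m-|\alpha|\ge2$, write $R=D^\alpha Q=\sum_{i\le j}R_i(\cdot-c)$ with $R_i\in\mathcal P_i$. Euler's identity gives
$$jR-(y-c)\cdot\nabla R=jR(c)+\sum_{i=1}^{j-1}(j-i)R_i(y-c).$$
Apply $\mu$. The left side gives $O(e)$ by \eqref{mom}, and the last sum gives $O(e)$ by the induction hypothesis. This proves the claim. Hence $|Q-P(\cdot-c)|\le Ce$, and the first estimate follows from \eqref{poinc}.

\emph{Second estimate.} If $\psi$ is a $\db$-closed test form on $\Omega$, then $\chi\psi$ has compact support in $D$, so
$$\int_Dh\,\db\chi\wedge\psi=\int_D\db(h\chi\psi)=0 .$$
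H\"older's inequality therefore gives
\begin{equation}\label{wedge}
|\theta\wedge\psi_{B^*}|\le C\osc(\psi,B^*).
\end{equation}
Taking $\psi=D^\alpha\phi$ with $|\alpha|=m$, we get $|\theta\wedge P|\le Ce$.

Next let $w$ be the real or imaginary part of a coefficient of $D^\alpha\phi$, with $|\alpha|=m-1$. Let $\ell$ be the corresponding part of $D^\alpha P$, a real linear function. For $\psi=\db w$, inequality \eqref{wedge} says that $|\partial\ell/\partial\bar z_j|\le Ce$ for $j\ge2$. As $\ell$ is real, its derivatives along $\operatorname{Re}z_j$ and $\operatorname{Im}z_j$ are both $O(e)$. Thus $|\partial_vP|\le Ce|v|$ for all $v\in\{z_1=0\}$.

By lemma \ref{T}(ii) and (iii), $T(P)$ satisfies the same two bounds as $P$. We conclude with the identity
$$\db T(P)=\frac{\partial}{\partial\bar z_1}\big(\theta\wedge T(P)\big)+\sum_{j\ge2}d\bar z_j\wedge\frac{\partial T(P)}{\partial\bar z_j}.\qedhere$$
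\end{proof}

Gluing these polynomials gives our substitute for Hardy's inequality.

\begin{proposition}\label{key}
Let $s>1$. For every $\db$-closed $\phi\in\D_{(0,l)}(\Omega)$ there is $\Psi\in\D_{(0,l)}(\Omega)$ such that
$$\|d^{-s}(\phi-\db\vartheta\Psi)\|_{L^2(\Omega)}\le C(n,s)\|\phi\|_s .$$
\end{proposition}

\begin{proof}
Apply lemma \ref{local} at each $x_i$ to get $e_i,c_i,P_i$. Put
$$\Phi_i=P_i(\cdot-c_i),\qquad\Psi_i=-4\,T(P_i)(\cdot-c_i),\qquad\Psi=\sum_i\chi_i\Psi_i .$$
If $B_i^*$ meets the support of $\phi$, then $3r_i\ge\min_{\operatorname{Supp}\phi}d$. This happens for finitely many $i$ only, so $\Psi$ has compact support in $\Omega$.

We have $\square\Psi_j=\Phi_j$, and lemma \ref{local} gives
\begin{equation}\label{a}
\|\phi-\Phi_j\|_{L^2(B_j^*)}+\|\vartheta\db\Psi_j\|_{L^2(B_j)}\le Cr_j^ne_j .
\end{equation}
If $i\sim j$, it follows that $\|\Phi_i-\Phi_j\|_{L^2(B_j)}\le Cr_j^n(e_i+e_j)$. Both $c_i$ and $c_j$ lie within $Cr_j$ of $x_j$. We dilate by $1/r_j$, and use lemma \ref{T}(iv) and the equivalence of norms on polynomials of degree at most $m+2$. This gives
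\begin{equation}\label{b}
\sup_{B_j}|D^\alpha(\Psi_i-\Psi_j)|\le Cr_j^{2-|\alpha|}(e_i+e_j),\qquad|\alpha|\le2 .
\end{equation}
On $B_j$ we have
$$\phi-\db\vartheta\Psi=(\phi-\Phi_j)+\vartheta\db\Psi_j-\db\vartheta\sum_{i\sim j}\chi_i(\Psi_i-\Psi_j).$$
By \eqref{a} and \eqref{b}, the $L^2(B_j)$ norm of this form is at most $Cr_j^n\sum_{i\sim j}e_i$. Since $d$ is comparable to $r_j$ on $B_j$,
$$\int_\Omega|\phi-\db\vartheta\Psi|^2d^{-2s}\le C\sum_ir_i^{2n-2s}e_i^2=C\sum_ir_i^{2n-2\sigma}\osc(\nabla^m\phi,B_i^*)^2 .$$
Lemma \ref{osc} bounds the last sum by $C\|\phi\|_s^2$.
\end{proof}

The dual statement takes the place of the extension theorem of L.~Schwartz used in [Sk2021].

\begin{corollary}\label{ext}
Let $s>1$, and let $u\in L^{2,s}(\Omega)$ be a $(0,q)$-form with $\vartheta\db u=0$. There is $u'\in H^{-s}_{(0,q)}(\C^n)$ with $\db u'=\db u$ in $\Omega$ and $\|u'\|_{-s}\le C\|d^su\|_{L^2}$. If $q=0$, then $u'=u$ in $\Omega$.
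\end{corollary}

\begin{proof}
For a current and a test form of complementary degrees, write $[u,\phi]=\int u\wedge\phi\wedge dz_1\wedge\dots\wedge dz_n$, the integral of a form of top degree. For this pairing $\db$ is its own transpose up to sign. So is $\vartheta$, because each $\iota_j$ is an antiderivation and all $(0,n+1)$-forms vanish.

Let $\phi\in\D_{(0,n-q)}(\Omega)$ be closed and take $\Psi$ from proposition \ref{key}. Then $[u,\db\vartheta\Psi]=\pm[\vartheta\db u,\Psi]=0$, so
$$|[u,\phi]|=|[u,\phi-\db\vartheta\Psi]|\le C\|d^su\|_{L^2}\|\phi\|_s .$$
By the Hahn--Banach theorem there is $u'\in H^{-s}$, with the required norm, such that $[u'-u,\phi]=0$ for all these $\phi$. Taking $\phi=\db\alpha$, with $\alpha$ any test form on $\Omega$, gives $\db u'=\db u$. If $q=0$, every $\phi$ is closed, so $u'=u$ in $\Omega$.
\end{proof}

\section{Proof of theorem 1}\label{proof1}

Fix a cutoff function equal to $1$ on a ball containing $\bar\Omega$. Multiplying by it, we may assume that $f$ has compact support, and we need not keep track of the support of the solution.

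\medskip
(a) Put
$$v=\vartheta(\Gamma*f),\qquad g=f-\db v=\vartheta\db(\Gamma*f).$$
By elliptic regularity $v\in H^{1-s}_{loc}$ and $g\in H^{-s}_{loc}$. After cutting off, both norms are at most $C\|f\|_{-s}$. In $\Omega$ we have $\db g=0$ and $\vartheta g=0$, so $g$ is harmonic there. Lemma \ref{harm} and theorem \ref{L2}(i) give a form $u_0$ on $\Omega$ with
$$\db u_0=g,\qquad\|d^su_0\|_{L^2}\le C\|d^sg\|_{L^2}\le C\|f\|_{-s}.$$
As $\vartheta\db u_0=\vartheta g=0$, corollary \ref{ext} gives $u'\in H^{-s}$ with $\db u'=g$ in $\Omega$ and $\|u'\|_{-s}\le C\|f\|_{-s}$. Then $u=u'+v$ solves \eqref{eq}. All constants depend only on $n$, $s$ and $\operatorname{diam}\Omega$.

\medskip
(b) If $n=1$, convolution with $1/(\pi z)$ gives a solution of order $k$. Let $n\ge2$, so that $\Gamma$ is homogeneous of degree $2-2n$. Write $f=\sum_{|\alpha|\le k}D^\alpha\nu_\alpha$, where the coefficients of the $\nu_\alpha$ are finite measures, and put $\nu=\sum|\nu_\alpha|$.

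This time we localize $\Gamma$. Choose $\kappa\in\D(B(0,1/10))$ equal to $1$ near $0$, and put
$$\Gamma_i=\kappa(\cdot/r_i)\Gamma,\qquad\rho_i=\delta_0-\square\Gamma_i,\qquad v=\sum_i\chi_i\,\vartheta(\Gamma_i*f)\quad\text{on }\Omega .$$
On $B_i$ we have $\Gamma_i*\db f=0$, hence $\db\vartheta(\Gamma_i*f)=f-\rho_i*f$. Since $\sum\db\chi_i=0$, the closed current $g=f-\db v$ is given on $B_j$ by
$$g=\sum_{i\sim j}\chi_i\,(\rho_i*f)-\sum_{i\sim j}\db\chi_i\wedge\vartheta\big((\Gamma_i-\Gamma_j)*f\big).$$
For $i\sim j$, the kernels $\rho_i$ and $r_j^{-2}(\Gamma_i-\Gamma_j)$ are smooth and supported in $B(0,r_j/6)$. Their derivatives of order $l$ are $O(r_j^{-2n-l})$. As the $r_j$ are bounded, $|g|\le Cr_j^{-2n-k}\nu(2B_j)$ on $B_j$. Therefore
$$\int_\Omega|g|^2d^{2(k+n)}\le C\sum_j\nu(2B_j)^2\le C\nu(\C^n)^2 .$$
Theorem \ref{L2}(i) gives $u_0\in L^{2,k+n}(\Omega)$ with $\db(u_0+v)=f$ in $\Omega$.

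Let $\phi$ be a test form on $\Omega$. Taylor's formula at a nearest boundary point gives $|D^\beta\phi|\le Cd^{\,l-|\beta|}\|\phi\|_{C^l}$ for $|\beta|\le l$. With $l=k+n$ we get $|[u_0,\phi]|\le C\|\phi\|_{C^{k+n}}$. With $l=k$ we get $\|\chi_i\phi\|_{C^k}\le C\|\phi\|_{C^k}$, and hence
$$|[v,\phi]|\le C\sum_i\nu(2B_i)\,\|\nabla\Gamma_i\|_{L^1}\|\chi_i\phi\|_{C^k}\le C\|\phi\|_{C^k}.$$
By the Hahn--Banach theorem, $u_0+v$ extends to a current of order at most $k+n$ on $\C^n$. \qed

\section{Proof of theorem 2}\label{proof2}

(a) We may assume $t>0$. On the unit disc, $h(z_1)=(1-z_1)^{-1-t}$ belongs to $L^{2,s}$ but not to $L^{2,t}$. By corollary \ref{ext} it has an extension $\tilde h\in H^{-s}(\C)$. By lemma \ref{harm} it has no extension in $H^{-t}(\C)$. Let $f$ be $\tilde h(z_1)\,d\bar z_2\wedge\dots\wedge d\bar z_{q+2}$, cut off away from the closed polydisc.

If $u\in H^{-t}$ solved \eqref{eq}, we would have $h=\sum_{j=2}^{q+2}\pm\partial u_j/\partial\bar z_j$ in $\Omega$, where the $u_j$ are coefficients of $u$. Pairing with a test function of $(z_2,\dots,z_n)$ of integral one would give an extension of $h$ in $H^{-t}(\C)$, a contradiction.

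\medskip
(b) It is enough to treat $n=2$. For $n>2$ one takes the product with a polydisc, and averages a supposed solution against a test function of the extra variables. We use coordinates $(z,w)$, and subscripts $\bar z,\bar w$ denote derivatives. Put $U=\{|z|<1,\ |w|<1/2\}$.

\emph{The basic function.} Let $\omega=e^{2\pi i/3}$. For $j=0,1,2$ let $\beta_j(w)=\frac13(1+2\operatorname{Re}(\bar\omega^jw))$. These functions are real, with $\sum\beta_j=1$ and $\sum\beta_j\omega^j=w$. For $|w|<1/2$ put
$$F(z,w)=\frac1{z-w}-\sum_{j=0}^2\frac{\beta_j(w)}{z-\omega^j}.$$
Expansion at infinity gives $F=O(|z|^{-3})$ for $|z|\ge2$, uniformly in $w$. Moreover $\int_{|z|<R}(z-c)^{-1}=-\pi\bar c$ for $|c|<R$, and $\sum\beta_j\bar\omega^j=\bar w$. Hence $\int_\C F(\cdot,w)=0$.

\emph{The domain and the current.} For $k\ge1$ let $D_k$ be the disc of center $1-2^{-k}$ and radius $2^{-k-4}$. The doubled discs $2D_k$ are disjoint and lie in the unit disc. For small $\epsilon>0$, let $\Lambda$ be the set of $c\in4\epsilon(\mathbb Z+i\mathbb Z)$ such that $\{|z-c|<2\epsilon\}\subset D_k$. Then $\epsilon^2\#\Lambda\to|D_k|/16$ as $\epsilon\to0$. Define
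$$G_{k,\epsilon}(z,w)=\frac{k}{\epsilon^2\#\Lambda}\sum_{c\in\Lambda}F\Big(\frac{z-c}{\epsilon},w\Big)\quad\text{on }U,$$
and $G_{k,\epsilon}=0$ outside $U$.

Fix $k$ and any exponent $1<a<2$. The functions $G_{k,\epsilon}$ are bounded in $L^a$ as $\epsilon\to0$. Indeed, the parts of the summands where $|z-c|<2\epsilon$ have disjoint supports and $L^a$ norms $O(\epsilon^{2/a})$. The remaining parts have a uniformly bounded sum, because $F=O(|z|^{-3})$.

Since $F(\cdot,w)$ has integral zero, the integral of each summand against a fixed function of $\D(U)$ is at most
$$C\epsilon^2\int_{\C\times\{|w|<1/2\}}|F|\min(1,\epsilon|z|)=o(\epsilon^2).$$
Thus $G_{k,\epsilon}\to0$ weakly in $L^a(U)$. The embedding $L^a(U)\subset H^{-s}(\C^2)$ is compact when $1/a-1/2<s/4$. It follows that $\|G_{k,\epsilon}\|_{-s}\to0$ for every $s>0$.

Choose $\epsilon_k$ with $\|G_{k,\epsilon_k}\|_{-1/k}\le2^{-k}$, and let $\Lambda_k$ be the corresponding set. The series $G=\sum_kG_{k,\epsilon_k}$ converges in $H^{-s}$ for every $s>0$. Let $Z\subset U$ be the union of the graphs $z=\gamma(w)$, where
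$$\gamma(w)=c+\epsilon_kw\quad\text{or}\quad\gamma(w)=c+\epsilon_k\omega^j\qquad(k\ge1,\ c\in\Lambda_k,\ j=0,1,2).$$
These graphs are disjoint and locally finite in $U$. So $Z$ is a smooth closed curve in $U$, and $\Omega=U\setminus Z$ is a Stein domain. In $U$ we have
\begin{equation}\label{dG}
G_{\bar z}=\sum_k\frac{\pi k}{\epsilon_k\#\Lambda_k}\sum_{c\in\Lambda_k}\Big(\delta_{c+\epsilon_kw}(z)-\sum_j\beta_j(w)\,\delta_{c+\epsilon_k\omega^j}(z)\Big).
\end{equation}
Hence $f=G\,d\bar w$ is closed in $\Omega$.

\emph{There is no solution.} Suppose that $u\in H^{-1}(\C^2)$ satisfies $u_{\bar z}=0$ and $u_{\bar w}=G$ in $\Omega$. Take $\eta\in\D(\{|w|<1/2\})$ of integral one. Take $\zeta_k\in\D(2D_k)$ equal to $1$ on $D_k$, all obtained from one function by translation and dilation. The $\zeta_k$ are bounded in $H^1(\C)$.

Fix $k$, and let $\tau\in\D(\C)$ equal $1$ near $0$. For small $r_0>0$ put
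$$\psi=\sum_\gamma\tau\Big(\frac{z-\gamma(w)}{r_0}\Big)\Big(\overline{(z-\gamma(w))}\,\eta_{\bar w}+\overline{\gamma'}\,\eta\Big),$$
the sum being over the graphs of index $k$. This is a test function on $D_k\times\{|w|<1/2\}$. The slope $\gamma'$ is the constant $\epsilon_k$ or $0$, so \eqref{dG} gives
\begin{equation}\label{pik}
\langle G,\psi_{\bar z}\rangle=-\pi k .
\end{equation}
Near each of these graphs, $\psi_{\bar z}=\eta_{\bar w}$ and $\psi_{\bar w}=\overline{(z-\gamma(w))}\,\eta_{\bar w\bar w}$. Consequently $\phi_1=\zeta_k\eta_{\bar w}-\psi_{\bar z}$ belongs to $\D(\Omega)$, and $\phi_2=\psi_{\bar w}$ vanishes on $Z$. We claim that
\begin{equation}\label{tests}
\langle u,(\phi_1)_{\bar w}\rangle=-\langle G,\phi_1\rangle,\qquad\langle u,(\phi_2)_{\bar z}\rangle=0 .
\end{equation}
The first identity is the equation $u_{\bar w}=G$. For the second, put $\tau_r=\sum_\gamma\tau((z-\gamma(w))/r)$. The identity holds for $(1-\tau_r)\phi_2\in\D(\Omega)$. The derivatives of order at most two of $\tau_r\phi_2$ are $O(1/r)$, and are supported in a set of volume $O(r^2)$. So $\tau_r\phi_2$ is bounded in $H^2$ and tends weakly to $0$ there as $r\to0$. Since $u_{\bar z}\in H^{-2}$, the claim follows.

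Now $(\phi_1)_{\bar w}+(\phi_2)_{\bar z}=\zeta_k\eta_{\bar w\bar w}$. Adding the identities \eqref{tests} and using \eqref{pik}, we obtain
$$\langle u,\zeta_k\eta_{\bar w\bar w}\rangle+\langle G,\zeta_k\eta_{\bar w}\rangle=-\pi k .$$
The left side is bounded independently of $k$, because $u$ and $G$ belong to $H^{-1}$. This is a contradiction. \qed

\section{Extension of theorem 1 to Stein manifolds}\label{manifolds}

The exponent in theorem \ref{main}(a) does not depend on the dimension. We can therefore pass to a manifold through an embedding and a tubular neighborhood, as in [Scha2020], at no cost.

\begin{theorem}\label{stein}
Let $X$ be a Stein manifold of dimension $n$, $E$ a holomorphic vector bundle on $X$, and $\Omega\Subset X$ a Stein open set. Let $s>1$. If $f$ is an $E$-valued $(p,q+1)$-current of class $H^{-s}_{loc}$ on $X$ with $\db f=0$ in $\Omega$, there is a compactly supported $E$-valued $(p,q)$-current $u$ of class $H^{-s}$ with $\db u=f$ in $\Omega$. In particular, if $f$ has order $k$, there is a solution of order at most $k+n+1$.
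\end{theorem}

\begin{proof}
Replace $X$ by a relatively compact Stein neighborhood of $\bar\Omega$. By Cartan's theorems A and B, $\Lambda^pT^*X\otimes E$ is then a holomorphic direct summand of a trivial bundle. So we may assume that $f$ is scalar and $p=0$.

Embed $X$ as a closed submanifold of $\C^N$. Choose a holomorphic splitting $X\times\C^N=TX\oplus\mathcal N$, with projections $\Pi(x):\C^N\to\mathcal N_x$, and an open set $X'$ with $\Omega\Subset X'\Subset X$. For small $\epsilon$, the map $(x,\xi)\mapsto x+\xi$ is biholomorphic from $\{x\in X',\ \xi\in\mathcal N_x,\ |\xi|<2\epsilon\}$ onto an open set $V\subset\C^N$ [DG1960]. Let $\pi:V\to X'$ be the resulting retraction. The open set
$$\tilde\Omega=\{x+\xi:\ x\in\Omega,\ \xi\in\mathcal N_x,\ |\xi|<\epsilon\}\Subset V$$
is Stein, being biholomorphic to a closed submanifold of $\Omega\times B(0,\epsilon)$.

Pull-back by a submersion preserves $H^{-s}_{loc}$, and so does integration against a test function in some of the variables. Indeed, in product coordinates the transposes of these operations preserve compactly supported functions of class $H^s$. We may thus apply theorem \ref{main}(a) to $\pi^*f$, multiplied by a cutoff function. We get $\tilde u\in H^{-s}(\C^N)$ with $\db\tilde u=\pi^*f$ in $\tilde\Omega$.

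Let $W$ be a ball about $0$ in $\C^N$, so small that $|\Pi(x)w|<\epsilon$ on $X'\times W$. The map $S(x,w)=x+\Pi(x)w$ is a holomorphic submersion from $X'\times W$ to $V$. It sends $\Omega\times W$ into $\tilde\Omega$, and $\pi(S(x,w))=x$. Let $u_1$ be the part of $S^*\tilde u$ containing no $d\bar w_j$. It is of class $H^{-s}_{loc}$, and $\db_xu_1=f(x)$ on $\Omega\times W$. Integrate $u_1$ in $w$ against a function of $\D(W)$ of integral one, and multiply by a function of $\D(X')$ equal to $1$ on $\Omega$. This gives $u$.

For the last assertion, currents of order $k$ are of class $H^{-k-n-1}_{loc}$ by Sobolev's embedding, and currents of that class have order at most $k+n+1$.
\end{proof}

\section*{References}
\begingroup\parindent0pt\parskip4pt

[BC1955] Brelot, M. and Choquet, G., \textit{Polyn\^omes harmoniques et polyharmoniques}, Second colloque sur les \'equations aux d\'eriv\'ees partielles (Bruxelles, 1954), 45--66 (1955).

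[BP2010] Berndtsson, B. and P\u aun, M., \textit{Bergman kernels and subadjunction}, arXiv:1002.4145 (2010).

[CH2020] Chakrabarti, D. and Harrington, P., \textit{Exact sequences and estimates for the $\db$-problem}, arXiv:2007.06405 (2020).

[CS2012] Chakrabarti, D. and Shaw, M.-C., \textit{$L^2$ Serre duality on domains in complex manifolds and applications}, Trans. Amer. Math. Soc. \textbf{364} (2012); arXiv:1006.3117.

[DG1960] Docquier, F. and Grauert, H., \textit{Levisches Problem und Rungescher Satz f\"ur Teilgebiete Steinscher Mannigfaltigkeiten}, Math. Ann. \textbf{140}, 94--123 (1960).

[Ha1999] Haj\l asz, P., \textit{Pointwise Hardy inequalities}, Proc. Amer. Math. Soc. \textbf{127}, 417--423 (1999).

[H\"or1965] H\"ormander, L., \textit{$L^2$ estimates and existence theorems for the $\db$ operator}, Acta Math. \textbf{113}, 89--152 (1965).

[Li1986] Ligocka, E., \textit{The Sobolev spaces of harmonic functions}, Studia Math. \textbf{84}, 79--87 (1986).

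[OT1987] Ohsawa, T. and Takegoshi, K., \textit{On the extension of $L^2$ holomorphic functions}, Math. Z. \textbf{195}, 197--204 (1987).

[Scha2020] Schapira, P., \textit{Vanishing of temperate cohomology on complex manifolds}, arXiv:2003.11361 (2020).

[Sk2021] Skoda, H., \textit{A Dolbeault lemma for temperate currents}, Ann. H. Lebesgue \textbf{4}, 879--896 (2021); arXiv:2003.11437.

[St1970] Stein, E. M., \textit{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press (1970).

[SY2021] Shi, Z. and Yao, L., \textit{A solution operator for the $\db$ equation in Sobolev spaces of negative index}, arXiv:2111.09245 (2021).

\endgroup
\end{document}
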